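# Inverses of biquotient bundles: the first Pontryagin class is the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which biquotient vector bundles have an inverse among biquotient bundles. The answer holds for every principal bundle with compact structure group, and it depends only on real cohomology in degree four. We use it to sharpen the existence theorem of DeVito and González-Álvaro in every dimension $n\ge7$. We also show that every real vector bundle over a positively curved Bazaikin space, including the Berger space $B^{13}$, stably admits nonnegative sectional curvature.

## 1. Introduction

Let $H$ be a compact Lie group and $P\to M$ a principal $H$-bundle over a closed connected manifold. For a real or complex representation $V$ of $H$, put $E_V=P\times_HV$. Call $V$ **invertible** if $E_V\oplus E_W$ is trivial for some representation $W$ over the same field.

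The main example is a biquotient $G\to G/\!\!/H$. Here $G$ is a compact connected Lie group, and $H\subset (G\times G)/\Delta Z(G)$ acts freely on $G$ by two-sided translation. The $E_V$ are then called **biquotient bundles**, and they carry complete metrics of nonnegative curvature. Call $G/\!\!/H$ **totally non-invertible** if $H\neq1$ and no nontrivial representation is invertible.

### Previous results

For a homogeneous space every representation is invertible (Segal [Se]). DeVito and González-Álvaro [DG, Theorems 1.1–1.3] proved the following.

* Simply connected biquotients with a non-invertible representation exist in dimension $4$ and in all dimensions $\ge6$.
* Totally non-invertible ones realize infinitely many homotopy types in dimension $6$ and in each dimension $\geq 8$. In dimension $7$ they realize infinitely many homeomorphism types.
* All real representations are invertible if $H^{4i}(M;\mathbb Q)=0$ for all $i>0$. All complex ones are invertible if $H^{2i}(M;\mathbb Q)=0$ for all $i>0$, or if $G$ and $M$ are simply connected and $\bigoplus_{i>0}H^{2i}(M;\mathbb Q)=H^2(M;\mathbb Q)=\mathbb Q$.

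They also asked which vector bundles are biquotient bundles. Since then, tangent bundles that are not biquotient bundles were found in [ADG]. Zibrowius [Zi] proved surjectivity of $R(H)\to K(G/\!\!/H)$ in rank difference at most one. His result concerns virtual representations, and passing to actual bundles requires inverses. I know of no earlier necessary and sufficient condition for invertibility.

### New results

Chern–Weil theory identifies $H^4(BH;\mathbb R)$ with the space of $\mathrm{Ad}_H$-invariant quadratic forms on $\mathfrak h$. Set
$$\mathcal K=\ker\big(H^4(BH;\mathbb R)\to H^4(M;\mathbb R)\big).$$
Pontryagin classes of a complex bundle are those of the underlying real bundle.

**Theorem A.** *Let $P\to M$ be any principal $H$-bundle as above. The following hold for both real and complex representations.*

1. *$V$ is invertible if and only if $p_1(E_V)+p_1(E_U)=0$ in $H^4(M;\mathbb R)$ for some real representation $U$.*
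2. *All representations are invertible if and only if $\mathcal K$ contains a positive definite form.*
3. *There is a closed connected normal subgroup $N\subset H$, the same for both fields, such that $V$ is invertible if and only if $N$ acts trivially on $V$.*
4. *For a biquotient with $G$ semisimple, $\mathcal K$ consists of the forms $(X_1,X_2)\mapsto Q(X_1)-Q(X_2)$ on $\mathfrak h\subset\mathfrak g\oplus\mathfrak g$, where $Q$ is an invariant quadratic form on $\mathfrak g$.*

Part 4 is Eschenburg's computation [Es], and it turns part 2 into linear algebra. By part 2, **the single condition $b_4(M)=0$ makes every real and complex representation invertible.** Each of the three sufficient conditions in [DG] implies $b_4(M)=0$.

**Theorem B.** *Simply connected totally non-invertible biquotients of dimension $n$ realize*

1. *infinitely many rational homotopy types if and only if $n\ge8$;*
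2. *infinitely many homotopy types if and only if $n=6$ or $n\ge8$.*

*In dimension $7$, even the simply connected biquotients with at least one non-invertible representation have only finitely many homotopy types.*

The "if" in part 2 is due to [DG], and the rest is new. The families used in [DG] for $n\ge 8$ have just one rational homotopy type in each dimension.

A bundle is **stably a biquotient bundle** if its sum with some trivial bundle is a biquotient bundle.

**Theorem C.** *Let $G$ be simply connected, and let $H\subset G\times G$ be a closed connected subgroup acting freely. Every complex vector bundle over $G/\!\!/H$ is stably a biquotient bundle if and only if both of the following hold:*

* *$\operatorname{rank}G-\operatorname{rank}H\le1$;*
* *some invariant quadratic form $Q$ on $\mathfrak g$ satisfies $Q(X_1)>Q(X_2)$ for all nonzero $(X_1,X_2)\in\mathfrak h$.*

The Bazaikin spaces $B_a=SU(5)/\!\!/(Sp(2)\cdot S^1)$, where $a=(a_1,\dots,a_5)$, are recalled in §5.

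**Theorem D.** *Every real vector bundle over $B_a$ is stably a biquotient bundle for this presentation if and only if $\sum_{i<j}a_ia_j>0$. The inequality holds for all of Bazaikin's positively curved spaces, including the Berger space $B^{13}$. So for every real vector bundle $E$ over one of these, some $E\times\mathbb R^k$ has a complete metric of nonnegative sectional curvature.*

González-Álvaro and Zibrowius [GZ] proved this stable converse to the Soul Theorem for all simply connected positively curved homogeneous spaces except $B^{13}$. Theorem D settles the remaining case.

**A conflict with the literature.** It is also asserted in [GZ] that $RO(H)\to KO(B^{13})$ is not surjective. Proposition 5.2 below contradicts that assertion. I give the proof in full, and Remark 5.3 checks its decisive step independently against a theorem of Singhof and Wemmer. Theorems A–C do not depend on this point.

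## 2. Proof of Theorem A

Choose a connection on $P$ with curvature $\Omega$. The Chern–Weil map
$$w(g)=\big[g(\tfrac{i}{2\pi}\Omega)\big]$$
is an algebra homomorphism from $H$-invariant complex formal power series on $\mathfrak h$ to $H^{\rm ev}(M;\mathbb C)$. It kills terms of degree greater than $\frac12\dim M$. We apply it to smooth invariant functions through their Taylor series at $0$. For a complex representation with character $\chi_V$,
$$\operatorname{ch}(E_V)=w(\chi_V\circ\exp).$$

For any representation $(V,\rho)$, put $q_V(X)=-\operatorname{tr}_{\mathbb R}(\rho_*(X)^2)$. This form is positive semidefinite and additive in $V$. Its null space is the Lie algebra of $\ker\rho$. Since $p_1(E_V)=-\frac12w(q_V)$,
$$p_1(E_V)=0\text{ in }H^4(M;\mathbb R)\iff q_V\in\mathcal K.\tag{1}$$

For tori, $p_1$ is the obstruction used in [DG, Proposition 3.1]. The next proposition is the reason there is no further obstruction.

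**Proposition 2.1.** *Suppose $\mathcal K$ contains a positive definite form $q$. Let $\ell:H^{\rm ev}(M;\mathbb R)\to\mathbb R$ be linear and zero on $H^0$. If $\ell(\operatorname{ch}E_V)\ge0$ for every complex representation $V$, then $\ell(\operatorname{ch}E_V)=0$ for every $V$.*

*Proof.* Extend $\ell$ complex linearly. For a function $f$ on $H$ or $\mathfrak h$, let $f^\natural$ be its average under conjugation by $H$. Define
$$D(f)=\ell\big(w(f^\natural\circ\exp)\big),\qquad f\in C^\infty(H,\mathbb C).$$
Then $D(\chi_V)=\ell(\operatorname{ch}E_V)$.

Choose linear coordinates on $\mathfrak h$ with $q=\sum x_j^2$. Since $D(f)$ depends only on a finite jet of $f$ at the identity, there is a complex polynomial $p(\xi)$ such that
$$D(f)=\big(p(\partial)(f\circ\exp)\big)(0).$$
We have $p(0)=D(1)=0$, and we must show that $p=0$.

*Step 1: $p$ is harmonic.* For any polynomial $g$ on $\mathfrak h$,
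$$w((qg)^\natural)=w(q)\,w(g^\natural)=0,$$
so $p(\partial)(qg)(0)=0$. Apply the identity $p(\partial)(x_jg)(0)=\frac{\partial p}{\partial\xi_j}(\partial)g(0)$ twice and sum over $j$. This gives $(\Delta p)(\partial)g(0)=0$ for all $g$. Hence $\Delta p=0$.

*Step 2: $p$ defines a nonnegative operator.* Define a differential operator on $H$ by
$$(Au)(h)=D\big(k\mapsto u(hk)\big)=p(\partial_X)\,u(h\exp X)\big|_{X=0}.$$
For an irreducible complex representation $(V,\rho)$, Schur's lemma gives
$$\int_H\rho(gkg^{-1})\,dg=\frac{\chi_V(k)}{\dim V}\,\mathrm{Id}.$$
So $A$ multiplies each matrix coefficient of $V$ by $D(\chi_V)/\dim V\ge0$. Matrix coefficients of inequivalent irreducible representations are orthogonal, and their span is dense in the $C^\infty$ topology. Therefore
$$\langle Au,u\rangle_{L^2(H)}\ge0\quad\text{for all }u\in C^\infty(H,\mathbb C).$$

*Step 3: the principal symbol vanishes.* Suppose $p\neq0$. Let $p_m$ be its top homogeneous part, so that $m\ge1$. For smooth real functions $a,\varphi$ on $H$, as $t\to+\infty$,
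$$\langle A(ae^{it\varphi}),ae^{it\varphi}\rangle=t^m\int_Ha^2\,p_m(i\,d\varphi)+O(t^{m-1}),$$
where $T^*H$ is trivialized by left translation. By Step 2 the integral is real and nonnegative. Prescribe $d\varphi$ at the identity and let the support of $a$ shrink to that point. This gives $p_m(i\xi)\ge0$ for all real $\xi$.

By Step 1, the function $p_m(i\xi)=i^mp_m(\xi)$ is harmonic. It is nonnegative and vanishes at $0$, so it is identically zero by the mean value property. This is a contradiction. ∎

**Proof of part 2.** Suppose a faithful representation $V$ has an inverse $W$. Then $q_{V\oplus W}$ is positive definite and lies in $\mathcal K$ by (1).

Conversely, suppose $\mathcal K$ contains a positive definite form. For complex $V$ put
$$c(V)=\operatorname{ch}E_V-\dim V\in \textstyle\bigoplus_{j>0}H^{2j}(M;\mathbb Q).$$
Let $L$ be the real span of these vectors, and let $C\subset L$ be the convex cone they generate. A proper convex cone in a finite-dimensional space lies in a closed half-space. Proposition 2.1 therefore gives $C=L$.

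Given $V$, we can thus write $-c(V)=\sum_jt_j\,c(V_j)$ as a finite sum with $t_j\ge0$. A nonempty rational polyhedron contains a rational point, so we may take the $t_j$ rational. Clearing denominators gives a representation $W_0$ with $c(V\oplus W_0)=0$.

We finish as in [DG, §2]. The kernel of the Chern character is torsion, so $E_{V\oplus W_0}^{\oplus r}\oplus\mathbb C^s$ is trivial for some $r\ge1$ and $s\geq 0$. Hence $V$ is invertible. If $V$ is real and $W$ is an inverse of $V\otimes\mathbb C$, then $V\oplus W_{\mathbb R}$ is an inverse of $V$. ∎

**Proof of part 1.** Necessity is clear. For sufficiency, let $J$ be the kernel of the representation $V\oplus U$. The form $q_{V\oplus U}$ is positive definite on the Lie algebra of $H/J$. By (1), part 2 applies to the principal $H/J$-bundle $P/J\to M$. So $V$ has an inverse which is a representation of $H/J$. ∎

**Proof of part 3.** Among real representations $R$ with $q_R\in\mathcal K$, choose one whose kernel has least dimension. Let $N$ be the identity component of that kernel.

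If $V$ has an inverse $W$, then $q_{R\oplus V\oplus W}\in\mathcal K$. By minimality, $N$ acts trivially on $V$. Conversely, $q_R$ is positive definite on the Lie algebra of $H/N$. Part 2, applied to $P/N$, shows that every representation of $H/N$ is invertible. ∎

**Proof of part 4.** Put $\Gamma=(G\times G)/\Delta Z(G)$. This connected group acts transitively on $G$ with isotropy group $G/Z(G)$. The fibration $G\to M\to BH$ is pulled back from
$$G\to B(G/Z(G))\to B\Gamma .$$
Since $H^1(G;\mathbb R)=H^2(G;\mathbb R)=0$, in either fibration the kernel on $H^4$ of the base is the image of the transgression from $H^3(G;\mathbb R)$.

For $B\Gamma$ this kernel consists of the invariant forms on $\mathfrak g\oplus\mathfrak g$ that vanish on the diagonal. These are the forms $Q(X_1)-Q(X_2)$. Naturality of transgression finishes the proof. ∎

**Example.** If $G$ is simple, then $\mathcal K$ is spanned by $d=|X_1|^2-|X_2|^2$. All representations are invertible exactly when $d$ is definite. If $d$ is indefinite and $H$ is connected, then $G/\!\!/H$ is totally non-invertible by (1).

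## 3. Proof of Theorem B

### 3.1 Torus quotients

Let $T^k$ act linearly on a product of odd-dimensional spheres of dimension at least $3$. Let $\ell_{ij}\in\mathbb Z^k=H^2(BT^k)$ be the weights on the $i$-th sphere. The action is free if and only if every choice of one weight from each sphere generates $\mathbb Z^k$.

In that case the quotient $M$ is simply connected. It is homotopy equivalent to a fibre product of sphere bundles over $BT^k$ with Euler classes $e_i=\prod_j\ell_{ij}$. Its Sullivan model is
$$\big(\mathbb Q[u_1,\dots,u_k]\otimes\Lambda(s_i),\ ds_i=e_i\big).\tag{2}$$

Suppose all the spheres are $S^3$. Then $M$ is a biquotient $(S^3)^r/\!\!/T^k$, and $\mathcal K$ is the real span of the $e_i$. Their rational span $\mathcal K_{\mathbb Q}$ is the kernel of $S^2H^2(M;\mathbb Q)\to H^4(M;\mathbb Q)$. Up to linear change of variables, it is therefore a rational homotopy invariant.

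Call a functional $\tau$ on quadratic forms *positive* if the bilinear form $(x,x')\mapsto\tau(xx')$ on linear forms is positive definite. If a positive functional annihilates $\mathcal K$, then $\mathcal K$ contains no nonzero sum of squares. By (1), $M$ is then totally non-invertible.

### 3.2 Infinitely many rational types for $n\ge8$

Multiplying by $S^3$ with trivial action changes neither $H^2$ nor $\mathcal K_{\mathbb Q}$. So it suffices to treat $n=8,9,10$. The idea of separating rational types of biquotients by arithmetic invariants goes back to Totaro [To].

In every example the first two copies of $S^3$ have weights $(u,v)$ and $(u+v,u-v)$. Let $p\equiv1\pmod 4$ be a prime.

**Dimensions $n=4+2m$, $m=2,3$.** Add new torus coordinates $t_1,\dots,t_m$. Add $m$ copies of $S^3$ with weights $(t_i,t_i+2\ell_i)$, where $\ell_i=a_iu+b_iv$. Choose the integers $a_i,b_i$ so that $p_i=a_i^2+b_i^2$ equals $p$ for $i=1$ and equals $1$ otherwise. The action is free by the criterion in §3.1.

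With $w_i=t_i+\ell_i$,
$$\mathcal K_{\mathbb Q}=\langle uv,\ u^2-v^2,\ w_1^2-p_1u^2,\dots,w_m^2-p_mu^2\rangle .$$
This is annihilated by the positive functional with Gram matrix $\operatorname{diag}(1,1,p_1,\dots,p_m)$.

The elements of $\mathcal K\otimes\mathbb C$ are the forms
$$g(u,v)+\sum\gamma_iw_i^2\qquad\text{with}\qquad\operatorname{tr}g+\sum p_i\gamma_i=0.$$
Consider the locus of forms of rank at most $2$ in $\mathbb P(\mathcal K\otimes\mathbb C)$. Its points are of three kinds.

* All $\gamma_i$ vanish. These points form a line.
* Exactly one $\gamma_i$ is nonzero. Then $g$ is an arbitrary rank one form of nonzero trace, so the point is not isolated.
* Exactly two are nonzero. Then $g=0$ and the point is $[p_jw_i^2-p_iw_j^2]$. These finitely many points are isolated, since having at least two nonzero $\gamma$'s is an open condition.

The smallest field over which all the isolated forms split into linear factors is $\mathbb Q(\sqrt p)$. So distinct primes give distinct rational homotopy types.

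**Dimension $9$.** Let $T^3$ act on $(S^3)^4$, the last two spheres having weights
$$(t,\ t+2u)\quad\text{and}\quad\big(u,\ (p+1)w-(p-1)u\big),\qquad w=t+u.$$
The action is already free on the first three spheres. With $s=\frac{p-1}{p+1}$,
$$\mathcal K_{\mathbb Q}=\langle uv,\ u^2-v^2,\ w^2-u^2,\ uw-su^2\rangle.$$
In the basis $u,v,w$, the functionals annihilating it have Gram matrices
$$\begin{pmatrix}a&0&sa\\0&a&c\\sa&c&a\end{pmatrix}.$$
The choice $a=1$, $c=0$ is positive.

The determinant is the binary cubic $a\big((1-s^2)a^2-c^2\big)$. Up to rational substitutions and scaling, it is an invariant of $\mathcal K_{\mathbb Q}$. Since $1-s^2=4p/(p+1)^2$, its splitting field is $\mathbb Q(\sqrt p)$. Again distinct primes give distinct rational types.

### 3.3 Classification input

For $n\le5$ there are finitely many diffeomorphism types of simply connected biquotients [De1]. We use the following parts of DeVito's classification of simply connected biquotients $M^n$ in dimensions $6$ and $7$ [De2, Theorems 1.1, 1.2 and §§2–4]. All torus actions on products of spheres in this list are linear and free.

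* **(D1)** If $n=7$ and $M$ is not a rational sphere, then $M\cong G/\!\!/H$ with $G$ simply connected, $H$ connected, and $(G,\mathfrak h)$ in a finite list.
* **(D2)** If $n=7$, then $b_2\le2$. If $b_2=1$, then $M$ has the rational homotopy groups of $S^2\times S^5$. If $b_2=2$, then $M\cong(S^3)^3/T^2$.
* **(D3)** If $n=6$ and $b_2\ge2$, then $M$ is $SU(3)/T^2$, Eschenburg's flag manifold, a quotient $(S^3\times S^5)/T^2$, or a quotient $(S^3)^3/T^3$.

### 3.4 Dimension 7

By Theorem A, a non-invertible representation forces $b_4\ne0$. So it suffices to prove the following.

**Proposition 3.1.** *Simply connected $7$-dimensional biquotients with $b_4\neq0$ have finitely many homotopy types.*

*Proof.* Take a presentation as in (D1), and put $Y=G/\!\!/[H,H]$. A compact semisimple Lie algebra has finitely many homomorphisms to $\mathfrak g\oplus\mathfrak g$ up to conjugacy. So there are finitely many possibilities for $Y$.

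The map $Y\to M$ is a principal $T^{b_2}$-bundle. Thus $\pi_2M\cong\pi_2Y\oplus\mathbb Z^{b_2}$, and $\pi_iM\cong\pi_iY$ for $i\ge3$. Each $\pi_i=\pi_iM$ therefore has finitely many possible isomorphism types. If $b_2=0$, then $M=Y$ and we are done.

Let $M_j$ be the $j$-th Postnikov stage of $M$. If $\pi_{j+1}$ is finite, then $H^{j+2}(M_j;\pi_{j+1})$ is finite, so $M_j$ determines $M_{j+1}$ up to finitely many choices. By cellular approximation, $M_8$ determines the homotopy type of the $7$-complex $M$. By (D2), it remains to show that there are finitely many $M_5$ when $b_2=1$, and finitely many $M_3$ when $b_2=2$.

*Case $b_2=1$.* The minimal model has one generator in each of the degrees $2,3,5$. Since $b_4\ne0$, the generator of degree $3$ is closed. So the $k$-invariant in $H^4(M_2;\pi_3)$ is torsion. This leaves finitely many $M_3$, and hence finitely many $M_4$. Rationally $M_4\simeq K(\mathbb Q,2)\times K(\mathbb Q,3)$, so $H_6(M_4)$ has rank one.

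The pair $(M_4,M)$ gives an exact sequence
$$0=H_6(M)\to H_6(M_4)\xrightarrow{\ \kappa\ }\pi_5\to H_5(M)\cong\mathbb Z.$$
Here $\kappa$ is evaluation of the $k$-invariant in $H^6(M_4;\pi_5)$. Both middle groups have rank one, so $\operatorname{coker}\kappa$ is a finite subgroup of $\mathbb Z$. Thus $\kappa$ is an isomorphism.

There are finitely many isomorphisms between two finitely generated abelian groups of rank one. Also $\operatorname{Ext}(H_5(M_4),\pi_5)$ is finite. So there are finitely many $k$-invariants, and finitely many $M_5$.

*Case $b_2=2$.* Here $M_3$ is the fibration over $BT^2$ with fibre $K(\mathbb Z^3,3)$ and $k$-invariant $(e_1,e_2,e_3)$. Let $\Gamma\subset H^4(BT^2)\cong\mathbb Z^3$ be the span of the $e_i$. Since $b_4\neq0$, the model (2) gives $\operatorname{rank}\Gamma\le2$.

Modulo any prime $p$, the $e_i$ have no common linear factor. Such a factor would divide one weight from each sphere, contradicting freeness. Each $e_i$ is a product of linear forms, so the reductions of the $e_i$ span at least two dimensions. Hence $\Gamma$ is a direct summand of rank two, and $\Gamma=\ker\beta$ for a surjection $\beta:H^4(BT^2)\to\mathbb Z$.

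The form $(x,x')\mapsto\beta(xx')$ on $\mathbb Z^2$ is unimodular. Otherwise it has a radical vector $x\neq0$ modulo some prime $p$. Then $\ker(\beta\bmod p)=x\cdot\mathbb F_p^2$, and $x$ is a common factor of the $e_i$.

There are finitely many unimodular binary forms up to $GL_2(\mathbb Z)$. A surjection $\mathbb Z^3\to\Gamma$ is unique up to $GL_3(\mathbb Z)$. So there are finitely many $M_3$. ∎

### 3.5 Dimension 6

Let $M^6=G/\!\!/H$ be simply connected and totally non-invertible. We show that it has one of finitely many rational homotopy types.

The manifold $M$ is formal [NM], and $\sum b_i\le2^6$ by rational ellipticity [FHT, §32]. If $b_2\le1$, the rational cohomology ring is determined by the Betti numbers and by whether cubing vanishes on $H^2$. So by (D3), only the two kinds of torus quotients remain.

We first note that
$$x^2\neq0\quad\text{for every nonzero }x\in H^2(M;\mathbb Q).\tag{3}$$
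Indeed, $H$ is connected, and $\pi_2M\to\pi_1H$ is injective because $\pi_2G=0$. So a nonzero multiple of $x$ equals $c_1(E_\chi)$ for a nontrivial character $\chi$ of $H$. If $x^2=0$, then $\chi$ is invertible by Theorem A(1).

*Quotients $(S^3\times S^5)/T^2$.* By freeness, up to signs and a choice of basis, the weights are $(x,\,x+ay)$ and $(y,\,y+b_1x,\,y+b_2x)$ with $ab_j\in\{0,2\}$. By (3), $a\ne0$. Put $y'=ay$. Up to scalars, the Euler classes become
$$x(x+y')\quad\text{and}\quad y'(y'+ab_1x)(y'+ab_2x).$$
This leaves finitely many models (2).

*Quotients $(S^3)^3/T^3$.* By freeness we may write $e_i=u_i\sum_jA_{ij}u_j$, where $A$ is an integer matrix with $A_{ii}=1$ and all principal minors $\pm1$. Conjugating $A$ by a rational diagonal matrix does not change the model up to isomorphism.

The minor conditions give $A_{ij}A_{ji}\in\{0,2\}$ for $i\neq j$. Put $c=A_{12}A_{23}A_{31}$ and $c'=A_{13}A_{32}A_{21}$. Then $cc'\in\{0,8\}$, and $c+c'$ is bounded because $\det A=\pm1$. So all cycle products of $A$ lie in a fixed finite set.

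Draw an edge $i\to j$ when $i\ne j$ and $A_{ij}\ne0$. Suppose first that this graph is strongly connected. Then the graph and the cycle products determine $A$ up to diagonal conjugation. To see this, take two such matrices and form the ratios of corresponding entries. The product of these ratios along a path from $1$ to $j$ is independent of the path, and these products give the conjugating matrix. So this case yields finitely many models.

Now suppose the graph is not strongly connected. By (3), every vertex has an outgoing edge. After relabelling, $A_{13}=A_{23}=0$ and $A_{12}A_{21}=2$. Conjugate so that $A_{12}=2$ and $A_{21}=1$. Put $u=u_1+u_2$ and $v=u_2$, and complete the square in $u_3$. The Euler classes become
$$u^2-v^2,\qquad uv,\qquad w^2-(au+bv)^2,\qquad (a,b)\ne(0,0).$$
The substitution $u'=au+bv$, $v'=av-bu$ preserves the span of the first two. So this case yields a single rational type.

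Together with the $6$-dimensional examples of [DG, Theorem 1.2], this proves Theorem B. ∎

## 4. Proof of Theorem C

We use the following observation, over either field.

> (∗) Every vector bundle is stably a biquotient bundle if and only if the representation ring surjects onto K-theory and every representation is invertible.

For "if", write $[E]=[E_V]-[E_W]$ and add an inverse of $W$, as in [DG, Proposition 1.6]. For "only if", surjectivity is clear. To invert $V$, apply the hypothesis to a complement of $E_V$ in a trivial bundle.

By Theorem A(2) and A(4), it remains to show that $R(H)\to K(M)$ is onto exactly when $\delta=\operatorname{rank}G-\operatorname{rank}H\le1$.

Zibrowius [Zi, Corollary 2] proves the following. Let $L$ be a compact connected Lie group with torsion-free fundamental group. Let $H_1,H_2$ be closed connected subgroups such that $H_1$ meets every conjugate of $H_2$ trivially. If $\operatorname{rank}H_1+\operatorname{rank}H_2\ge\operatorname{rank}L-1$, then
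$$K(H_1\backslash L/H_2)\cong R(H_1)\otimes_{R(L)}R(H_2).$$
When $\delta\le1$, apply this with $L=G\times G$, $H_1=H$ and $H_2=\Delta G$. Since $R(L)\to R(H_2)$ is onto, so is $R(H)\to K(M)$.

Conversely, if $R(H)\to K(M)$ is onto, then the Chern character shows that $H^*(BH;\mathbb Q)\to H^{\rm ev}(M;\mathbb Q)$ is onto. The standard Sullivan model of $M$ [FOT, §3.4] is a Koszul complex on $\operatorname{rank}G$ homogeneous elements of the polynomial ring $H^*(BH;\mathbb Q)$. These elements generate an ideal of finite codimension.

By depth sensitivity and rigidity of Koszul homology [BH, §1.6], the $j$-th Koszul homology is nonzero exactly for $0\le j\le\delta$. The image of $H^*(BH;\mathbb Q)$ is the zeroth Koszul homology, and the second lies in even cohomological degrees. Hence $\delta\le1$. ∎

## 5. Proof of Theorem D

Let $a_1,\dots,a_5$ be odd integers with $\gcd(a_i+a_j,a_k+a_l)=2$ for all distinct $i,j,k,l$. Put $a_0=\sum a_i$. The group $H=(Sp(2)\times S^1)/\{\pm(1,1)\}$ acts freely on $SU(5)$ by
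$$[A,z]\cdot g=\operatorname{diag}(z^{a_1},\dots,z^{a_5})\;g\;\operatorname{diag}(A,z^{a_0})^{-1}.$$
The quotient is $B=B_a$. Bazaikin's positively curved spaces are those for which all sums $a_i+a_j$ with $1\le i<j\le 5$ are positive, or all are negative [Ba, FZ]. The Berger space is $B_{(1,1,1,1,1)}$.

Put $Y=SU(5)/Sp(2)$. It is a bundle over $S^9=SU(5)/SU(4)$ with fibre $SU(4)/Sp(2)=S^5$. So $Y$ is $4$-connected, and its cohomology is $\mathbb Z$ in degrees $0,5,9,14$ and zero otherwise.

The projection $\pi:Y\to B$ is a principal bundle with group $H/Sp(2)\cong S^1$. Let $L$ be the associated complex line bundle, which is a biquotient bundle. Put
$$x=c_1(L),\qquad y=[L_{\mathbb R}]-2\in\widetilde{KO}(B).$$
Let $\Lambda$ be the real $5$-dimensional representation given by $H\to Sp(2)/\{\pm1\}=SO(5)$.

**Lemma 5.1.** *The bundle $\pi^*E_\Lambda=SU(5)\times_{Sp(2)}\Lambda$ over $Y$ is not stably trivial.*

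*Proof.* Let $\Delta$ be the real $16$-dimensional spin representation of $Spin(9)$. Let $\mathcal S=Spin(10)\times_{Spin(9)}\Delta$ be the spinor bundle of $S^9$.

The tangent bundle of $S^9$ has a clutching function sending $v\in S^8$ to the product of the reflections in $e_9^\perp$ and $v^\perp$. This lifts to $v\mapsto e_9^{-1}v\in Spin(9)$. So $\mathcal S$ is the bundle that the Atiyah–Bott–Shapiro construction assigns to the irreducible graded $Cl_9$-module. By [ABS, Theorem 11.5], $[\mathcal S]-16$ generates $\widetilde{KO}(S^9)=\mathbb Z_2$.

The inclusion $SU(5)\subset SO(10)$ lifts to $Spin(10)$, so $\mathcal S=SU(5)\times_{SU(4)}\Delta$. Comparing weights gives $\Delta_{\mathbb C}|_{SU(4)}=\bigwedge^*\mathbb C^4$. On $Sp(2)$ we have $\bigwedge^2\mathbb C^4=\Lambda_{\mathbb C}\oplus\mathbb C$. Real representations are determined by their complexifications, so
$$\Delta|_{Sp(2)}\cong\Lambda\oplus(\mathbb C^4)_{\mathbb R}\oplus\mathbb R^3\cong\Lambda\oplus(\mathbb C^5)_{\mathbb R}\oplus\mathbb R .$$
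The representation $\mathbb C^5$ extends to $SU(5)$, so it gives a trivial bundle. The pullback of $\mathcal S$ to $Y$ is therefore $\pi^*E_\Lambda\oplus\mathbb R^{11}$.

It remains to show that $\widetilde{KO}(S^9)\to\widetilde{KO}(Y)$ is injective. In the Atiyah–Hirzebruch spectral sequence, the map is an isomorphism on $E_2^{9,-9}=H^9(-;\mathbb Z_2)$. For $Y$, a differential into this group could only start in column $0$ or column $5$. Column $0$ splits off, and $E_2^{5,-6}=0$ because $KO^{-6}(\mathrm{pt})=0$. So the class survives. ∎

**Proposition 5.2.** *For every Bazaikin space, $\widetilde{KO}(B)$ is additively generated by $y$, $y^2$ and $[E_\Lambda]-5$. In particular, $RO(H)\to KO(B)$ is onto.*

*Proof.* The classifying map $B\to\mathbb{CP}^\infty$ of $L$ has the $4$-connected homotopy fibre $Y$. So it is an isomorphism on homology through degree $4$. By the Gysin sequence, $x^j$ generates $H^{2j}(B;\mathbb Z)$ for $j\le4$. Poincaré duality in dimension $13$ gives
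$$H^9(B;\mathbb Z_2)=\mathbb Z_2,\qquad H^{10}(B;\mathbb Z_2)=0,\qquad H^{12}(B;\mathbb Z)=0.$$

Let $F^j\subset\widetilde{KO}(B)$ be the subgroup of classes that vanish on the $(j-1)$-skeleton. The quotient $F^j/F^{j+1}$ is a subquotient of $H^j(B;\pi_jBO)$. It can therefore be nonzero only for $j=2,4,8,9$, and $|F^9|\le2$. We exhibit generators of the first three quotients.

* Since $w_2(y)=x\bmod2$, the class $y$ generates $F^2/F^4$.
* The class $2y$ is spin with $\frac12p_1(2y)=x^2$, so it generates $F^4/F^8$.
* For $y^2\in F^4$, compute first on $\mathbb{CP}^r$ with $r$ large. There the complexification of $y^2$ has Chern character $(e^x+e^{-x}-2)^2=x^4+\cdots$. So $p_1(y^2)=0$ and $y^2\in F^8$. If its leading term is $mx^4$, then the degree $8$ part of this Chern character is an integer multiple of $mx^4$. Hence $m=\pm1$. Pulling back to $B$ shows that $y^2$ generates $F^8/F^9$.

Thus $\mathbb Zy+\mathbb Zy^2$ has index at most two in $\widetilde{KO}(B)$. This subgroup is killed by $\pi^*$, since $\pi^*L$ is trivial. By Lemma 5.1 it does not contain $[E_\Lambda]-5$. So the three classes generate. ∎

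**Proof of Theorem D.** By (∗) and Proposition 5.2, we need only decide when all representations are invertible.

An element $(A,t)\in\mathfrak{sp}(2)\oplus\mathbb R$ corresponds to the pair $(X_1,X_2)$ of trace-free parts of $it\operatorname{diag}(a_1,\dots,a_5)$ and $\operatorname{diag}(A,ita_0)$. These two matrices have the same trace. With $|X|^2=-\operatorname{tr}X^2$ we get
$$|X_2|^2-|X_1|^2=|A|^2+t^2\Big(a_0^2-\sum_{i=1}^5a_i^2\Big)=|A|^2+2t^2\sum_{1\le i<j\le5}a_ia_j.$$
By Theorem A(4) this form spans $\mathcal K$. By Theorem A(2), all representations are invertible if and only if $\sum_{i<j}a_ia_j>0$.

Now suppose all $a_i+a_j$ are positive, which we may arrange in the positively curved case by replacing $a$ with $-a$. If all $a_i$ are positive, the inequality is clear. Otherwise, say $a_1<0$. Then $a_j>|a_1|$ for $j\ge2$, so
$$a_2a_3+a_3a_4+a_4a_5+a_5a_2>|a_1|(a_2+a_3+a_4+a_5).$$
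The inequality follows.

Finally, $SU(5)\times_HV$ is the quotient of the nonnegatively curved manifold $SU(5)\times V$ by a free isometric action. It has a complete metric of nonnegative curvature by O'Neill's formula. ∎

**Remark 5.3 (an independent check).** The isotropy representation of $Y$ is $\Lambda\oplus(\mathbb C^4)_{\mathbb R}\oplus\mathbb R$. So Lemma 5.1 says exactly that $SU(5)/Sp(2)$ is not stably parallelizable. This also follows from the criterion in the erratum to [SW].

That criterion concerns a simple simply connected group $G$ and a closed connected subgroup $K$. Let $I\subset RO(K)$ be the ideal generated by the elements $\psi|_K-\dim\psi$ for $\psi\in RO(G)$, and by the elements $\varphi\cdot(\mu|_K-\dim_{\mathbb C}\mu)$ for $\varphi\in RSp(K)$ and $\mu\in RSp(G)$. Then $G/K$ is stably parallelizable if and only if $\mathrm{Ad}_K-\dim K\in I$.

Write $R(Sp(2))=\mathbb Z[u,\lambda]$ with $u=\mathbb C^4-4$ and $\lambda=\Lambda_{\mathbb C}-5$, and let $\mathfrak m=(u,\lambda)$. Conjugation interchanges the four fundamental representations of $SU(5)$ in pairs, and the members of a pair have the same restriction to $Sp(2)$. So every self-conjugate virtual representation of dimension zero restricts into $2\mathfrak m+\mathfrak m^2$. The complexification of $I$ therefore lies in that ideal. But $\mathrm{Ad}_{Sp(2)}-10=u^2+8u-\lambda$ does not.
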